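\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\allowdisplaybreaks

\title{A short proof of the central limit theorem\\ for the integrated Hurst exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The It\^o multifractional Brownian motion is a Gaussian process whose Hurst exponent changes over time.
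Mies and Wilkens showed that this exponent can be estimated locally at the usual nonparametric rate, even if it is rough, and that a linearized estimator of its integral obeys a functional central limit theorem at rate $\sqrt n$.
Their proof of the limit theorem rests on a strong approximation for nonstationary time series with random multipliers.
We give a short, self-contained proof from one pointwise bound on the kernel of the process and the Gaussian Poincar\'e inequality.
It works under weaker conditions on the tuning parameters, and shows that the lag in the estimator may be set to zero.
The same two tools yield the local rates.
\end{abstract}

\section{Introduction}

A fractional Brownian motion (fBm) with Hurst exponent $H\in(0,1)$ is a moving average of white noise with a power kernel of exponent $H-\frac12$.
Letting $H$ depend on time leads to the multifractional Brownian motion (mBm) of \citet{Peltier1995}.
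We consider the variant in which $H$ depends on the variable of integration,
\begin{align}
    X_t=\int_{-\infty}^{1}\sigma_s\big[(t-s)_+^{H_s-\frac12}-(-s)_+^{H_s-\frac12}\big]\,dB_s,\qquad t\le 1, \label{eqn:model}
\end{align}
where $B$ is a two-sided Brownian motion and $x_+^a=x^a\ind_{x>0}$.
It goes back to \citet{Ayache2018}, and is called It\^o-mBm by \citet{Loboda2021}.

Statistical work on the Hurst exponent often compares squared increments at two step sizes \citep{Kent1997,Istas1997}.
Local versions of this method for the classical mBm are due to \citet{Coeurjolly2005} and \citet{Shen2020}, among others.
For the It\^o-mBm, \citet{Ayache2023} proved uniform consistency.
\citet{MW2025} then obtained the standard nonparametric rates for two local estimators.
They also proved a functional central limit theorem for an estimator of $\int_0^uH_v\,dv$, on which their changepoint and goodness-of-fit tests are based.

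This limit theorem is the hardest of their results, and it is our main concern.
The difficulty is that each summand of the estimator contains a pilot estimate computed from the same data.
\citet{MW2025} delay the pilot by a growing lag and write the increments as a nonstationary Bernoulli shift.
They bound its physical dependence measure, its variation in time, and its distance to a stationary shift.
They then apply the multiplier invariance principle of \citet{Mies2024}, which in turn builds on the Gaussian coupling of \citet{MiesSteland2023}.

Our proof needs none of these steps.
One pointwise bound on the kernel in \eqref{eqn:model} shows that the correlation matrix of the increments has bounded operator norm.
The interaction between pilot and data is a polynomial of degree four in the increments, and we bound it by computing its gradient and applying the Gaussian Poincar\'e inequality.
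What remains is a quadratic form with deterministic coefficients.
It is asymptotically normal because its eigenvalues are small.

The tools are classical.
The version of the Poincar\'e inequality that we use, and its proof, are due to Maurey and Pisier \citep{Pisier1986}.
Diagonalization is a standard route to limit theorems for Gaussian quadratic variations, see e.g.\ \citet{Begyn2007}.
\citet{Nourdin2020} derive tightness in the Breuer--Major theorem from related derivative bounds, and \citet{Bardet2013} treat nonstationary Gaussian arrays; see also \citet{Milesis2026}.
In such Breuer--Major theorems a summand depends on a fixed number of Gaussian variables, whereas here it depends on a whole smoothing window.
For independent data, the idea that a stable pilot makes sample splitting unnecessary appears in \citet{Chen2022}.
From \citet{MW2025} we keep the comparison with an fBm with frozen parameters, the Taylor expansion of the estimator, and the bias--variance arguments for the local rates.

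Section~\ref{sec:local} states the local rates, and Section~\ref{sec:integrated} the limit theorem.
Section~\ref{sec:discussion} compares the two approaches.
The proofs are in the Appendix.

\section{Local nonparametric estimation}\label{sec:local}

We work under the assumption of \citet{MW2025} that $\sigma$ and $H$ are deterministic and
\begin{align}
    \begin{gathered}
    v\mapsto(\sigma_v,H_v)\text{ is $\eta$-H\"older continuous on }(-\infty,1],\\
    0<\underline\sigma\le\sigma_v\le\overline\sigma<\infty,\qquad 0<\underline H\le H_v\le\overline H<1 .
    \end{gathered}\tag{H}\label{ass:H}
\end{align}
For $\eta>1$, this means that there are $k=\lceil\eta\rceil-1$ bounded derivatives, the last of which is $(\eta-k)$-H\"older continuous.
We write $\delta_n=n^{-(\eta\wedge1)}\log n$.

The data are $X_{i/n}$ for $i=-3,\dots,n$.
Suppressing $n$ in the notation, let
\begin{align*}
    \chi_{j,i}=X_{\frac in}-2X_{\frac{i-j}n}+X_{\frac{i-2j}n},\qquad j=1,2,\quad i=1,\dots,n.
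\end{align*}
These increments are smoothed with the weights $w_i(u)$ of a local polynomial regression of degree $l\ge0$ at $u\in[0,1]$, with bandwidth $b$.
As in \citet[Sec.~2]{MW2025}, the weights enter only through the standard properties \citep[Sec.~1.6]{Tsybakov2009}
\begin{align}
    \begin{gathered}
    w_i(u)=0\ \text{ if }|\tfrac in-u|>b,\qquad \max_i|w_i(u)|\le\frac{C}{nb},\qquad\sum_i|w_i(u)|\le C,\\
    \sum_iw_i(u)=1,\qquad\sum_i(\tfrac in-u)^kw_i(u)=0\ \text{ for }k=1,\dots,l.
    \end{gathered}\tag{W}\label{ass:W}
\end{align}
With $\widehat\phi_j(u)=\sum_iw_i(u)\chi_{j,i}^2$, the two local estimators are
\begin{align*}
    \widehat H_n(u)=\Big(\frac12\log_2\frac{\widehat\phi_2(u)}{\widehat\phi_1(u)}\Big)\vee0\wedge1,
    \qquad
    \widehat H_n^\dagger(u)=\frac12\sum_iw_i(u)\log_2\frac{\chi_{2,i}^2}{\chi_{1,i}^2}.
\end{align*}
If the first logarithm is undefined, $\widehat H_n(u)$ may be given any value in $[0,1]$.
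The following are Theorems~1 and~2 of \citet{MW2025}.

\begin{theorem}\label{thm:rate}
    Assume \eqref{ass:H} with $\eta\in(0,l+1]$, and let $b_n=\Oh(n^{-q})$ for some $q>0$.
    For every $p\ge2$, uniformly over all $u$ at which \eqref{ass:W} holds with bandwidth $b_n$,
    \begin{align*}
        \|\widehat H_n(u)-H_u\|_{L_p}=\Oh\Big(\log(n)^{\lceil\eta\rceil}b_n^\eta+\frac1{\sqrt{nb_n}}+\delta_n\Big).
    \end{align*}
    For $b_n\asymp(n\log(n)^{2\lceil\eta\rceil})^{-\frac1{2\eta+1}}$, this is $\Oh\big(\log(n)^{\frac{\lceil\eta\rceil}{2\eta+1}}n^{-\frac\eta{2\eta+1}}\big)$.
\end{theorem}

\begin{theorem}\label{thm:rate2}
    In the setting of Theorem~\ref{thm:rate}, and with the same uniformity,
    \begin{align*}
        \E\widehat H_n^\dagger(u)=H_u+\Oh(b_n^\eta+\delta_n),\qquad\Var\widehat H_n^\dagger(u)=\Oh\Big(\frac1{nb_n}\Big).
    \end{align*}
    For $b_n\asymp n^{-\frac1{2\eta+1}}$, the $L_2$ error is $\Oh\big(n^{-\frac\eta{2\eta+1}}\big)$.
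\end{theorem}

In both theorems, the constants depend on $(\sigma,H)$ only through $\eta$, the H\"older norm and the bounds in \eqref{ass:H}.

\section{Integrated parameter estimation}\label{sec:integrated}

To estimate $\mathcal H(u)=\int_0^uH_v\,dv$, \citet{MW2025} follow \citet{Mies2023} and linearize the map $(x,y)\mapsto\frac12\log_2(y/x)$ around the pilot $(\widehat\phi_1,\widehat\phi_2)$.
For integers $0\le d_n\le L_n$ and $u_t=(t-d_n)/n$, this gives
\begin{align}
    \widehat{\mathcal H}(u)=\frac1n\sum_{t=2L_n}^{\lfloor un\rfloor}\bigg\{\widehat H_n(u_t)+\frac1{2\log2}\bigg(\frac{\chi_{2,t}^2}{\widehat\phi_2(u_t)}-\frac{\chi_{1,t}^2}{\widehat\phi_1(u_t)}\bigg)\bigg\}. \label{eqn:estimator}
\end{align}
Their estimator has the lag $d_n=L_n$.
It uses one-sided weights, whose effective bandwidth at $u$ is $b_n\wedge u$ \citep[Rem.~1 and~5]{MW2025}.
We state this property as a hypothesis of the theorem.

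Let $\rho_{jk}(h,H)$ be the correlation of $\chi_{j,i}$ and $\chi_{k,i+h}$ when $X$ is an fBm with exponent $H$.
The long-run variance of the linear term in \eqref{eqn:estimator}, with the true moments in place of the pilot, is then
\begin{align}
    \tau^2(H)=\frac1{2(\log2)^2}\sum_{h\in\Z}\sum_{j,k=1}^2(-1)^{j+k}\rho_{jk}(h,H)^2. \label{eqn:tau}
\end{align}

\begin{theorem}\label{thm:clt}
    Assume \eqref{ass:H} with $\eta\in(\frac12,1]$, and let \eqref{ass:W} hold with bandwidth $b_n\wedge u$ at each $u\in\{\frac{L_n}n,\dots,\frac nn\}$.
    Suppose that $0\le d_n\le L_n$ and
    \begin{align}
        \sqrt n\,b_n\to\infty,\qquad\sqrt n\,b_n^{2\eta}\log(n)^2\to0,\qquad L_n\to\infty,\qquad L_n/\sqrt n\to0. \label{eqn:tuning}
    \end{align}
    Then, for a standard Brownian motion $W$,
    \begin{align*}
        \sqrt n\big(\widehat{\mathcal H}(u)-\mathcal H(u)\big)\quad\Rightarrow\quad\int_0^u\tau(H_v)\,dW_v\qquad\text{in }D[0,1].
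    \end{align*}
\end{theorem}

\begin{remark}
    Theorem~3 of \citet{MW2025} assumes $d_n=L_n$ and, for some $r,\delta\in(0,\frac12)$,
    \[
        n^{-\frac12+r}\ll b_n\ll n^{-\frac{1+2r}{4\eta}},\qquad n^{\frac12-r}\log(n)^2\ll L_n\ll n^{\frac12-\delta}.
    \]
    These conditions imply \eqref{eqn:tuning}.
    In Theorem~\ref{thm:clt}, the lag may vanish and $L_n$ may grow arbitrarily slowly.
\end{remark}

\begin{remark}\label{rem:misprints}
    Formulas \eqref{eqn:estimator} and \eqref{eqn:tau} correct two displays of \citet{MW2025}.
    Their definition of $\widehat{\mathcal H}$ is printed without the squares and without the factor $1/\log2$.
    Their proof treats the linearization of $\widehat H_n$ in the squared increments, which is \eqref{eqn:estimator}.
    Their closed form for the long-run variance omits the same factor, and uses the coefficients $(1,1)$ instead of $(1,2,1)$ in the identity $\chi_{2,i}=\chi_{1,i}+2\chi_{1,i-1}+\chi_{1,i-2}$.
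    By this identity and self-similarity, \eqref{eqn:tau} reads
    \begin{align*}
        \tau^2(H)&=\frac1{2(\log2)^2}\sum_{h\in\Z}\Big\{\gamma(h)^2+\gamma(\tfrac h2)^2-2^{1-2H}\big[\gamma(h-1)+2\gamma(h)+\gamma(h+1)\big]^2\Big\},\\
        \gamma(h)&=\frac{-|h+2|^{2H}+4|h+1|^{2H}-6|h|^{2H}+4|h-1|^{2H}-|h-2|^{2H}}{2(4-4^H)}.
    \end{align*}
    For example, $\tau^2(\frac12)=7/(8(\log2)^2)$, while the printed formula gives $7/16$.
\end{remark}

\section{Discussion}\label{sec:discussion}

The argument is shorter than that of \citet{MW2025} for two reasons.
First, they estimate the kernel separately for the variance, for the covariances, and for each of three time series conditions.
Here the single bound \eqref{eqn:envelope} suffices, because we never need an error term for the covariances that is small in $n$ and summable in the lag at once.
Second, we do not make the pilot nearly independent of the current increment.
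We use only that it depends little on each single increment, which is what the gradient measures.
Thus Step~(iii) in the proof of Theorem~\ref{thm:clt} replaces the blocking argument behind the multiplier theorem, and Step~(iv) replaces the Gaussian coupling.

The price is generality of the method.
We rely on $X$ being Gaussian, as does the original proof when it verifies the time series conditions.
The invariance principle of \citet{Mies2024} itself has no such restriction, and may be the better starting point for non-Gaussian models.

\appendix

\section{Gaussian Poincar\'e inequality}

From now on, $\|\cdot\|_p$ is the $L_p$ norm of a random variable.
We include the proof of the following inequality of Maurey and Pisier \citep{Pisier1986}.

\begin{lemma}\label{lem:poincare}
    Let $\xi\sim\mathcal N(0,R)$ in $\R^N$, let $F$ be a polynomial, and let $p\ge2$.
    Then, with $C_p$ depending only on $p$,
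    \begin{align*}
        \|F(\xi)-\E F(\xi)\|_p^2\le C_p\|R\|_{\op}\sum_{i=1}^N\|\partial_iF(\xi)\|_p^2.
    \end{align*}
\end{lemma}

\begin{proof}
    Let $\xi'$ be an independent copy of $\xi$, and $\xi(s)=\xi\sin s+\xi'\cos s$.
    For each $s$, the pair $(\xi(s),\dot\xi(s))$ has the law of $(\xi,\xi')$.
    Since $F(\xi)-F(\xi')=\int_0^{\pi/2}\nabla F(\xi(s))^T\dot\xi(s)\,ds$, the inequalities of Jensen and Minkowski give
    \begin{align*}
        \|F(\xi)-\E F(\xi)\|_p\le\|F(\xi)-F(\xi')\|_p\le\tfrac\pi2\|\nabla F(\xi)^T\xi'\|_p.
    \end{align*}
    Given $\xi$, the last variable is centered normal with variance at most $\|R\|_{\op}\sum_i(\partial_iF(\xi))^2$.
    Now apply the triangle inequality in $L_{p/2}$ to this sum.
\end{proof}

We also use a textbook identity \citep[Prop.~2.2.1]{NourdinPeccati2012}.
Let $Z,Z'$ be jointly Gaussian standard variables with correlation $\rho$, and let $f(Z)\in L_2$ have coefficients $c_m$ in the orthonormal Hermite basis.
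Then $\Cov(f(Z),f(Z'))=\sum_{m\ge1}c_m^2\rho^m$.
In particular,
\begin{align}
    \Cov(Z^2,Z'^2)=2\rho^2,\qquad|\Cov(f(Z),f(Z'))|\le|\rho|\Var f(Z), \label{eqn:hermite}
\end{align}
the latter being Gebelein's inequality.

\section{Proofs}

Throughout, $n$ is sufficiently large.
The constants $C$, and those in $\Oh(\cdot)$, depend only on the constants in the assumptions and on the order of the moment considered.

\subsection{Preliminaries}

Denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and inner product of $L_2(\R)$, and set
\begin{align*}
    g_j(x,H)=x_+^{H-\frac12}-2(x-j)_+^{H-\frac12}+(x-2j)_+^{H-\frac12},\qquad c(H)=\|g_1(\cdot,H)\|^2.
\end{align*}
The function $c$ is positive and smooth on $(0,1)$, as differentiating under the integral only adds logarithmic factors.
By scaling, $\|g_j(\cdot,H)\|^2=j^{2H}c(H)$.
Define
\begin{align*}
    \phi_j(u)=\sigma_u^2\,(j/n)^{2H_u}c(H_u),\qquad a_{j,i}=\E\chi_{j,i}^2,\qquad\xi_{j,i}=\frac{\chi_{j,i}}{\sqrt{a_{j,i}}},\qquad Y_{j,i}=\xi_{j,i}^2-1.
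\end{align*}
Note that $\phi_2(u)/\phi_1(u)=4^{H_u}$, and that $\log\phi_j$ has $\eta$-H\"older norm $\Oh(\log n)$.

\begin{lemma}\label{lem:kernel}
    Under \eqref{ass:H}, the following hold uniformly in $j,k\in\{1,2\}$ and $i,i+h\in\{1,\dots,n\}$.
    \begin{enumerate}[(a)]
        \item $a_{j,i}=\phi_j(\frac in)(1+\Oh(\delta_n))$, and hence $\frac12\log_2(a_{2,i}/a_{1,i})=H_{i/n}+\Oh(\delta_n)$.
        \item $|\E\,\xi_{j,i}\xi_{k,i+h}|\le\bar\rho(h)$, where $\bar\rho$ does not depend on $n$ and $\sum_{h\in\Z}\bar\rho(h)\le C$.
        \item $\E\,\xi_{j,i}\xi_{k,i+h}-\rho_{jk}(h,H_{i/n})\to0$ for each fixed $h$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Write $\alpha=\eta\wedge1$, $u=\frac in$ and $v=u-\frac xn$.
    Let
    \begin{align*}
        f_{j,i}(x)=\frac{\sigma_v}{\sigma_u}\,n^{H_u-H_v}g_j(x,H_v)\quad\text{for }x>0,
    \end{align*}
    and $f_{j,i}(x)=0$ otherwise.
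    Then $\chi_{j,i}=\sigma_un^{\frac12-H_u}\int f_{j,i}(i-ns)\,dB_s$, so that
    \begin{align}
        a_{j,i}=\sigma_u^2n^{-2H_u}\|f_{j,i}\|^2,\qquad
        \E\,\xi_{j,i}\xi_{k,i+h}=\frac{\langle f_{j,i},f_{k,i+h}(\cdot+h)\rangle}{\|f_{j,i}\|\,\|f_{k,i+h}\|}. \label{eqn:isometry}
    \end{align}
    Consider the envelope
    \begin{align*}
        G(x)=\ind_{0<x\le5}\sum_{m=0}^4|x-m|^{(\underline H-1)/2}+\ind_{x>5}\,x^{\overline H-\frac52}\log x.
    \end{align*}
    Since $\underline H>0$ and $\overline H<1$, it satisfies $\int(1+x)^2G(x)^2\,dx<\infty$.
    We claim that, for all non-integer $x>0$ and all $H$ between $H_u$ and $H_v$,
    \begin{align}
        n^{H_u-H}\big(|g_j(x,H)|+|\partial_Hg_j(x,H)|\big)\le CG(x). \label{eqn:envelope}
    \end{align}
    To see this, note that $|H-H_u|\le C(x/n)^\alpha$.
    If $x\le5$, then $n^{H_u-H}\le C$, and \eqref{eqn:envelope} follows from $y^{H-\frac12}(1+|\log y|)\le Cy^{(\underline H-1)/2}$ for $y\in(0,5]$.
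    If $x>5$, we bound second differences by second derivatives to get $|g_j|+|\partial_Hg_j|\le Cx^{H-\frac52}\log x$.
    Moreover,
    \begin{align*}
        n^{H_u-H}x^H=
        \begin{cases}
            x^{H_u}(x/n)^{H-H_u}\le Cx^{\overline H},&5<x\le n,\\
            n^{H_u}(x/n)^H\le x^{\overline H},&x>n,
        \end{cases}
    \end{align*}
    where the first case uses that $z^{-Cz^\alpha}$ is bounded for $z\in(0,1]$.
    This proves \eqref{eqn:envelope}.

    Apply \eqref{eqn:envelope} at $H=H_v$, and the mean value theorem to $H\mapsto n^{H_u-H}g_j(x,H)$.
    As $|\sigma_v/\sigma_u-1|\le C(x/n)^\alpha$, we obtain $|f_{j,i}|\le CG$ and
    \begin{align*}
        |f_{j,i}(x)-g_j(x,H_u)|\le C(x/n)^\alpha\log(n)\,G(x)\le C\delta_n(1+x)G(x).
    \end{align*}
    Hence $\|f_{j,i}-g_j(\cdot,H_{i/n})\|\le C\delta_n$, and $\|f_{j,i}\|$ is bounded away from zero.
    By \eqref{eqn:isometry}, this gives (a).
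    It also gives (c), because $H\mapsto g_k(\cdot,H)\in L_2(\R)$ is uniformly continuous on $[\underline H,\overline H]$ by dominated convergence, and $\rho_{jk}$ is the correlation in \eqref{eqn:isometry} for constant parameters.
    Finally, (b) holds with $\bar\rho(h)=C\langle G,G(\cdot+h)\rangle$, since the Cauchy--Schwarz inequality yields
    \[
        \sum_{h\in\Z}\langle G,G(\cdot+h)\rangle=\int_0^1\Big(\sum_{m\ge0}G(x+m)\Big)^2dx\le\frac{\pi^2}6\int_0^\infty(1+x)^2G(x)^2\,dx. \qedhere
    \]
\end{proof}

Let $R$ be the covariance matrix of the Gaussian vector $\xi=(\xi_{j,i})\in\R^{2n}$.
By (b), its absolute row sums are bounded, so $\|R\|_{\op}\le C$.
Lemma~\ref{lem:poincare} therefore shows that, for all $p\ge2$ and all real numbers $z_i$,
\begin{align}
    \Big\|\sum_iz_iY_{j,i}\Big\|_p^2\le C\sum_iz_i^2. \label{eqn:linear}
\end{align}

\subsection{Local nonparametric estimation}

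The proof of Theorem~\ref{thm:clt} does not use this subsection.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
    Let $e_j=\widehat\phi_j(u)/\phi_j(u)-1$.
    Then $|\widehat H_n(u)-H_u|\le C(|e_1|+|e_2|)$.
    Indeed, if $|e_1|,|e_2|\le\frac12$ this is the Lipschitz property of the logarithm, and otherwise it holds because the left side is at most $1$.
    With $\tilde w_i=w_i(u)a_{j,i}/\phi_j(u)$,
    \begin{align*}
        e_j=\Big(\sum_i\tilde w_i-1\Big)+\sum_i\tilde w_iY_{j,i}.
    \end{align*}
    Put $\mu(v)=\phi_j(v)/\phi_j(u)$, so that $\tilde w_i=w_i(u)\mu(\frac in)(1+\Oh(\delta_n))$ by Lemma~\ref{lem:kernel}(a).
    On the window $|v-u|\le b_n$, we have $|\log\mu(v)|\le Cb_n^{\eta\wedge1}\log n\le C$.
    By \eqref{eqn:linear} and \eqref{ass:W}, the random part of $e_j$ thus has $L_p$ norm $\Oh(1/\sqrt{nb_n})$.

    Let $k=\lceil\eta\rceil-1\le l$.
    The derivative $\mu^{(k)}$ equals $\mu$ times a polynomial of degree $k$ in the first $k$ derivatives of $\log\phi_j$.
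    On the window, it is therefore $(\eta-k)$-H\"older continuous with constant $\Oh(\log(n)^{k+1})$.
    Taylor's formula and \eqref{ass:W} give $\sum_i\tilde w_i-1=\Oh(\log(n)^{\lceil\eta\rceil}b_n^\eta+\delta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate2}]
    We argue as \citet{Shen2020} and \citet{MW2025} do.
    Write
    \begin{align*}
        \widehat H_n^\dagger(u)=\frac12\sum_iw_i(u)\log_2\frac{a_{2,i}}{a_{1,i}}+\frac{T_2-T_1}2,\qquad T_j=\sum_iw_i(u)\log_2\xi_{j,i}^2.
    \end{align*}
    The first term is $H_u+\Oh(b_n^\eta+\delta_n)$ by Lemma~\ref{lem:kernel}(a), Taylor's formula and \eqref{ass:W}.
    All $\xi_{j,i}$ are standard normal, so $\E T_1=\E T_2$.
    By \eqref{eqn:hermite} and Lemma~\ref{lem:kernel}(b), $\Var T_j\le C\sum_{i,t}|w_i(u)w_t(u)|\,\bar\rho(t-i)\le C/(nb_n)$.
\end{proof}

\subsection{Integrated parameter estimation}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
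    The index $t$ always ranges over $\{2L_n,\dots,n\}$.
    Let
    \[
        \epsilon_t^2=b_n^{2\eta}\log(n)^2+\frac1{nb_n}+\frac1t.
    \]
    By \eqref{eqn:tuning}, the first two terms are $o(n^{-1/2})$ and $L_n\to\infty$.
    Hence
    \begin{align}
        \sum_t\epsilon_t^2=o(\sqrt n),\qquad\sum_t\epsilon_t^4=o(1). \label{eqn:eps}
    \end{align}

    \noindent\underline{Step (i): The pilot.}
    With $\tilde w_{t,i}=w_i(u_t)a_{j,i}/a_{j,t}$, whose dependence on $j$ we suppress, the relative error of the pilot is
    \begin{align}
        e_{j,t}:=\frac{\widehat\phi_j(u_t)}{a_{j,t}}-1=\Big(\sum_i\tilde w_{t,i}-1\Big)+\sum_i\tilde w_{t,i}Y_{j,i}. \label{eqn:pilot}
    \end{align}
    If $w_i(u_t)\ne0$, then $|i-t|\le nb_n+L_n\le2nb_n$.
    For these $i$, Lemma~\ref{lem:kernel}(a) and the H\"older bound on $\log\phi_j$ give $a_{j,i}/a_{j,t}=1+\Oh(b_n^\eta\log n)$.
    As $nu_t\ge t/2$, it follows from \eqref{ass:W} that
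    \begin{align}
        \Big|\sum_i\tilde w_{t,i}-1\Big|\le C\epsilon_t,\qquad\max_i|\tilde w_{t,i}|\le C\epsilon_t^2,\qquad\sum_i\tilde w_{t,i}^2\le C\epsilon_t^2. \label{eqn:weights}
    \end{align}
    By \eqref{eqn:linear}, $\|e_{j,t}\|_p\le C\epsilon_t$ for every $p\ge2$.
    In particular, $\E\max_te_{j,t}^4\le C\sum_t\epsilon_t^4\to0$.

    \medskip\noindent\underline{Step (ii): Expansion.}
    By Step~(i) and Lemma~\ref{lem:kernel}(a), with probability tending to one, all $|e_{j,t}|$ are at most $\frac12$ and none of the $\widehat H_n(u_t)$ is truncated at $0$ or $1$.
    On this event, the $t$-th summand of \eqref{eqn:estimator} equals
    \begin{align*}
        H_{t/n}+\Oh(\delta_n)+\frac{\Phi(e_{2,t},Y_{2,t})-\Phi(e_{1,t},Y_{1,t})}{2\log2},
    \end{align*}
    where, for $|x|\le\frac12$,
    \begin{align*}
        \Phi(x,y):=\log(1+x)+\frac{1+y}{1+x}=1+y-xy+\Oh\big(x^2(1+|y|)\big).
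    \end{align*}
    The remainders satisfy $\E\sum_te_{j,t}^2(1+|Y_{j,t}|)\le C\sum_t\epsilon_t^2=o(\sqrt n)$.
    Moreover, $\frac1n\sum_{t\le un}H_{t/n}=\mathcal H(u)+\Oh(n^{-\eta}+L_n/n)$.
    This error and $\delta_n$ are both $o(n^{-1/2})$.
    Thus, uniformly in $u\in[0,1]$,
    \begin{align}
        \sqrt n\big(\widehat{\mathcal H}(u)-\mathcal H(u)\big)&=S_n(u)-\frac1{2\sqrt n\log2}\sum_{t\le un}(e_{2,t}Y_{2,t}-e_{1,t}Y_{1,t})+o_P(1), \label{eqn:expansion}\\
        S_n(u)&:=\frac1{2\sqrt n\log2}\sum_{t\le un}(Y_{2,t}-Y_{1,t}).\nonumber
    \end{align}

    \noindent\underline{Step (iii): The cross term.}
    Fix $j$ and drop it from the notation.
    We show that $F_m=\sum_{t\le m}e_tY_t$ satisfies $\max_{m\le n}|F_m|=o_P(\sqrt n)$.
    By \eqref{eqn:pilot}, \eqref{eqn:hermite}, \eqref{eqn:weights} and Lemma~\ref{lem:kernel}(b),
    \begin{align*}
        |\E F_m|\le2\sum_t\sum_i|\tilde w_{t,i}|\,\bar\rho(t-i)^2\le C\sum_t\epsilon_t^2=o(\sqrt n).
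    \end{align*}
    Next, $F_m$ is a polynomial in $\xi$, with
    \begin{align*}
        \frac{\partial F_m}{\partial\xi_i}=2\xi_i\Big(e_i\ind_{2L_n\le i\le m}+\sum_{t\le m}\tilde w_{t,i}Y_t\Big).
    \end{align*}
    We bound the $L_4$ norm of this product by the $L_8$ norms of its factors, using Step~(i) for $e_i$ and \eqref{eqn:linear} for the sum.
    Lemma~\ref{lem:poincare} and \eqref{eqn:weights} then yield
    \begin{align*}
        \|F_m-\E F_m\|_4^2\le C\sum_t\epsilon_t^2+C\sum_i\sum_t\tilde w_{t,i}^2\le C\sum_t\epsilon_t^2.
    \end{align*}
    Summing fourth moments over $m$ and using \eqref{eqn:eps}, we find
    \begin{align*}
        \E\max_{m\le n}|F_m-\E F_m|^4\le Cn\Big(\sum_t\epsilon_t^2\Big)^2=o(n^2).
    \end{align*}
    So the cross term in \eqref{eqn:expansion} is uniformly $o_P(1)$, and it remains to find the limit of $S_n$.

    \medskip\noindent\underline{Step (iv): The leading term.}
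    A linear combination of finitely many values of $S_n$ has the form
    \begin{align*}
        Q_n=\frac1{2\sqrt n\log2}\sum_t\psi(\tfrac tn)(Y_{2,t}-Y_{1,t})
    \end{align*}
    for a step function $\psi$.
    By \eqref{eqn:hermite},
    \begin{align*}
        \Var Q_n=\frac1{2(\log2)^2}\sum_{h\in\Z}\frac1n\sum_{t:\,2L_n\le t+h\le n}\psi(\tfrac tn)\psi(\tfrac{t+h}n)\sum_{j,k=1}^2(-1)^{j+k}\big(\E\,\xi_{j,t}\xi_{k,t+h}\big)^2.
    \end{align*}
    By Lemma~\ref{lem:kernel}(b) and~(c), the $h$-th term is bounded by a multiple of $\bar\rho(h)^2$, and is a Riemann sum up to $o(1)$.
    Dominated convergence gives $\Var Q_n\to V:=\int_0^1\psi(v)^2\tau^2(H_v)\,dv$.

    Now $Q_n=\xi^TD\xi-\E\,\xi^TD\xi$ for a diagonal matrix $D$ with entries $\Oh(n^{-1/2})$.
    Hence $Q_n$ has the law of $\sum_m\lambda_m(Z_m^2-1)$, where the $Z_m$ are independent standard normal and the $\lambda_m$ are the eigenvalues of $R^{1/2}DR^{1/2}$.
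    We have $2\sum_m\lambda_m^2=\Var Q_n$ and $\max_m|\lambda_m|\le\|R\|_{\op}\|D\|_{\op}\to0$.
    Therefore, for each $z\in\R$,
    \begin{align*}
        \E\exp(\mathrm izQ_n)=\prod_m\frac{\exp(-\mathrm iz\lambda_m)}{\sqrt{1-2\mathrm iz\lambda_m}}=\exp\Big(-z^2\sum_m\lambda_m^2\,(1+o(1))\Big)\to\exp(-z^2V/2).
    \end{align*}
    By the Cram\'er--Wold device, the finite-dimensional distributions of $S_n$ converge to those of $\int_0^\cdot\tau(H_v)\,dW_v$.

    Finally, let $\bar S_n$ be the linear interpolation of $S_n$ between the points $\frac in$.
    By \eqref{eqn:linear}, $\|\bar S_n(u)-\bar S_n(v)\|_4\le C|u-v|^{1/2}$ holds at these points, and hence for all $u,v\in[0,1]$.
    As $\bar S_n(0)=0$, Kolmogorov's criterion \citep[Cor.~16.9]{Kallenberg2002} shows that $\bar S_n$ is tight in $C[0,1]$.
    Since $\E\sup_u|S_n(u)-\bar S_n(u)|^4\le Cn^{-2}\sum_t\E(Y_{2,t}-Y_{1,t})^4\le C/n$, we conclude that $S_n\Rightarrow\int_0^\cdot\tau(H_v)\,dW_v$ in $D[0,1]$.
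\end{proof}

\end{document}
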